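\documentclass[11pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ahom}{A_{\mathrm{hom},\gamma}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of modulating fronts and pulses\\ in a FPU model with next-to-nearest neighbor interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

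\begin{document}

\maketitle

\begin{abstract}
We study a FPU chain in which nearest neighbors attract and next-to-nearest neighbors repel each other. Hilder, de Rijk and Schneider constructed modulating fronts and pulses of permanent form in this chain by center manifold and normal form theory. We obtain these waves from one Fourier estimate and one application of the Schauder--Tychonoff theorem. We also correct the statement of their main theorem. On a hyperplane of coefficients it holds as stated, and the logarithm in its error bound can be removed. Off this hyperplane it is false as stated: a $\tanh$-shaped step, of the same order as the wave itself, has to be added to the Nonlinear Schr\"odinger approximation. We prove the theorem with this term for all admissible coefficients.
\end{abstract}

\section{Introduction}

The Fermi--Pasta--Ulam(--Tsingou) (FPU) chain with nearest neighbor coupling carries solitary waves~\cite{FW94}, which for small amplitude are long waves of Korteweg--de Vries type~\cite{FP99,Io00}. Waves of a different kind appear when second neighbors interact as well. The model treated here is
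\begin{equation}\label{FPU}
\partial_t^2q_n=\sum_{j=1}^2\Big(\cW_j'(q_{n+j}-q_n)-\cW_j'(q_n-q_{n-j})\Big),\qquad n\in\Z,
\end{equation}
where the potentials $\cW_1,\cW_2\colon\R\to\R$ are smooth and
\begin{equation}\label{expW}
\cW_1'(r)=5r+a_1r^2+b_1r^3+\cO(r^4),\qquad \cW_2'(r)=-r+a_2r^2+b_2r^3+\cO(r^4).
\end{equation}
A \emph{front of permanent form} is a solution
\begin{equation}\label{tw}
q_n(t)=v(n-ct)
\end{equation}
whose profile has finite limits $v_\pm=\lim_{\xi\to\pm\infty}v(\xi)$. It is a \emph{pulse} if $v_+=v_-$.

Linear waves $e^{i(kn-\omega t)}$ obey the dispersion relation
\begin{equation}\label{disp}
\omega(k)^2=10(1-\cos k)-2(1-\cos 2k).
\end{equation}
Their phase velocity $\omega(k)/k$ takes its largest value $c_*\approx1.66$ at a wave number $k_0\neq0$, where it equals the group velocity. For $c$ slightly above $c_*$ one therefore looks for a carrier wave $e^{ik_0\xi}$ modulated by the soliton $\Ahom(X)e^{i\gamma T}$ of a Nonlinear Schr\"odinger (NLS) equation,
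\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2A|A|^2,\qquad
\Ahom(X)=\sqrt{2\gamma/\nu_2}\,\sech\big(\sqrt{\gamma/\nu_1}\,X\big).
\end{equation}
Truskinovsky and Vainchtein~\cite{TV19} derived such an approximation formally. Pankov~\cite{Pa19} found supersonic waves variationally, under monotonicity conditions on the potentials. The existence of waves of NLS type was proved by Hilder, de Rijk and Schneider~\cite{HRS}. We give a short proof of their theorem in the following form, where $\R_+=(0,\infty)$.

\begin{theorem}\label{thm:main}
There are $c_*>1$, $k_0>0$ and an open set $\cP\subset\R^4$ containing $\R^2\times\R_+^2$ with the following property. For all potentials~\eqref{expW} with $(a_1,a_2,b_1,b_2)\in\cP$ there are constants $c_0,C,\nu_1,\nu_2,\gamma>0$ and $\tau\in\R$ such that, for every $c\in(c_*,c_*+c_0)$, system~\eqref{FPU} has a front of permanent form~\eqref{tw} whose profile is smooth and satisfies, with $\eps=\sqrt{c-c_*}$,
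\begin{equation}\label{est}
\sup_{\xi\in\R}\Big|v(\xi)-\big(\eps\Ahom(\eps\xi)e^{ik_0\xi}+c.c.\big)-\eps\tau\tanh(\sqrt\gamma\,\eps\xi)\Big|\le C\eps^2 .
\end{equation}
In particular, its amplitude is of order $\eps$ and $v_\pm=\pm\eps\tau+\cO(\eps^2)$. We have $\tau=0$ if and only if
\begin{equation}\label{plane}
a_1\sin^2(k_0/2)+2a_2\sin^2(k_0)=0 .
\end{equation}
\end{theorem}

All constants in the approximation are given in~\S\ref{sec:spec}. For even potentials we also recover~\cite[Theorem~1.3]{HRS}.

\begin{theorem}\label{thm:pulse}
If, in addition, $\cW_1$ and $\cW_2$ are even, then $\tau=0$ and the profile in Theorem~\ref{thm:main} can be chosen with $v_+=v_-=0$.
\end{theorem}

In~\cite[Theorem~1.1]{HRS} it is asserted that $v_\pm=\cO(\eps^2)$ and that~\eqref{est} holds without the $\tanh$-term, with error $C\eps^2|\log\eps|$. Under~\eqref{plane} this follows from Theorem~\ref{thm:main}. In all other cases the assertion is false, so nothing is lost in our formulation.

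\begin{proposition}\label{prop:nec}
Let $c_*,k_0$ be as in Lemma~\ref{lem:disp} below, suppose that~\eqref{plane} fails, and fix any $\nu_1,\nu_2,\gamma>0$. Then there is no sequence of fronts~\eqref{tw} with speeds $c=c_*+\eps^2$, $\eps\downarrow0$, such that
\begin{equation}\label{noest}
\sup_{\xi\in\R}\big|v(\xi)-\big(\eps\Ahom(\eps\xi)e^{ik_0\xi}+c.c.\big)\big|=o(\eps).
\end{equation}
If $a_1,a_2>0$, the same holds for every other choice of $c_*>1$ and $k_0>0$.
\end{proposition}

\begin{remark}
The discrepancy arises in~\cite[\S5.2]{HRS}. There a function of size $\cO(\eps^2)$ is integrated and the result is taken to be $\cO(\eps^2)$. The integrand has width $1/\eps$, however, so the integral is in general of order $\eps$. That quadratic forces make a wave packet carry a step in the displacement is well known from formal expansions, see for instance~\cite{FPR85}.
\end{remark}

The proof in~\cite{HRS} follows the spatial dynamics method of~\cite{Io00,IK00,IJ05}. It requires an optimal regularity estimate, a five-dimensional center manifold, a reduction by a first integral, a normal form, and the persistence argument of~\cite{IP93}. We use none of these.

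Our argument is closer to Fourier methods developed for other problems. The integral equation for $v'$ is that of Herrmann and Mikikits-Leitner~\cite{HM16}, who simplified the long-wave theory of Friesecke and Pego~\cite{FP99}; see also~\cite{IP24}. From the work of Buffoni, Groves and Wahl\'en~\cite{BGW} and Groves~\cite{Gr21} on water waves we take the splitting of frequencies near $\pm k_0$, the comparison of the rescaled resolvent with that of the NLS equation, and the use of nondegeneracy in a symmetric class. A related method appears in~\cite{SW20}. In~\cite{BGW,Gr21} the remaining frequencies are first eliminated by a contraction argument, and the reduced equation is then solved by an implicit function theorem. Both steps need estimates for the derivatives of all remainders. Here there is only one step, and no remainder is differentiated. This gives no uniqueness, which is not part of the theorems in~\cite{HRS} either.

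\subsection{Approach and plan of paper}

In~\S\ref{sec:form} we write the problem as an equation $Lu=\cN(u)$ for $u=v'\in L^2$, in which $L$ is invertible for $c>c_*$. In~\S\ref{sec:fix} we solve it, using two observations. First, once the second order terms are included in the ansatz, Plancherel's theorem compares the equation with the NLS equation up to an error $\cO(\eps)$. A Newton-type map therefore preserves a small convex set. Second, $\cN$ acts through local integrals of $u$, so this map is weakly continuous and has a fixed point. We return to $v$ and prove both theorems in~\S\ref{sec:proof}. Proposition~\ref{prop:nec}, which is not needed for the theorems, is proved in~\S\ref{sec:nec}.

\section{The integral formulation}\label{sec:form}

Throughout, $j\in\{1,2\}$, and $C$ and $\kappa$ denote positive constants independent of $\eps$. We write $h(D)$ for the Fourier multiplier with symbol $h$, where $D=-i\partial_\xi$. Set
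\[
\cI_jf(\xi)=\int_{-j/2}^{j/2}f(\xi+s)\,ds,\qquad N_1(r)=\cW_1'(r)-5r,\qquad N_2(r)=\cW_2'(r)+r,
\]
and
\[
L=c^2-5\cI_1^2+\cI_2^2,\qquad \cN(u)=\sum_j\cI_jN_j(\cI_ju).
\]
Then $\cI_j=\alpha_j(D)$ and $L=c^2-m(D)$ with
\[
\alpha_j(k)=\frac{2\sin(jk/2)}{k},\qquad m(k)=5\alpha_1(k)^2-\alpha_2(k)^2=\frac{\omega(k)^2}{k^2}.
\]
Since $\cI_jv'(\xi)=v(\xi+j/2)-v(\xi-j/2)$, the ansatz~\eqref{tw} solves~\eqref{FPU} precisely when $Lv'-\cN(v')$ is constant. We take the constant to be zero and study
\begin{equation}\label{eq:u}
Lu=\cN(u),\qquad\text{that is,}\qquad c^2u=\sum_j\cI_j\cW_j'(\cI_ju).
\end{equation}
The operators $\cI_j$ and $m(D)$ are convolutions with bounded kernels supported in $[-2,2]$, with integrals $\alpha_j(0)=j$ and $m(0)=1$. Hence, for $f\in C^1(\R)$,
\begin{equation}\label{loc}
|\cI_jf(\xi)-jf(\xi)|+|Lf(\xi)-(c^2-1)f(\xi)|\le C\int_{\xi-2}^{\xi+2}|f'(s)|\,ds .
\end{equation}

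\begin{lemma}\label{lem:v}
Let $c>1$, let $u\in L^2(\R,\R)$ solve~\eqref{eq:u}, and put $F_j(\xi)=\int_0^\xi N_j(\cI_ju)\,ds$. Then $u$ has a primitive $v$ with $Lv=\sum_j\cI_jF_j$. It is the smooth profile of a front, and
\begin{equation}\label{jump}
(c^2-1)(v_+-v_-)=\sum_jj\int_\R N_j(\cI_ju)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
The function $\cI_ju$ is continuous, bounded and in $L^2$, so $N_j(\cI_ju)$ is integrable. As $\cI_j$ gains one derivative, \eqref{eq:u} shows by induction that $u$ is smooth. For any primitive $v$, the function $Lv-\sum_j\cI_jF_j$ is constant. Since $L1=c^2-1\ne0$, exactly one primitive makes it vanish. Then~\eqref{loc} gives $(c^2-1)v-\sum_jjF_j\to0$ as $\xi\to\pm\infty$.
\end{proof}

\subsection{Spectral analysis}\label{sec:spec}

\begin{lemma}\label{lem:disp}
The number $c_*=(\max m)^{1/2}$ exceeds $1$. The maximum is attained at exactly two points $\pm k_0$, with $0<k_0\le\pi$, and $\beta:=-\frac12m''(k_0)>0$.
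\end{lemma}

\begin{proof}
The function $m$ is even, and $\omega^2=4\sin^2(k/2)+16\sin^4(k/2)\le20$. Thus $m(k)<m(\pi)=20/\pi^2$ for $|k|>\pi$, and $m(\pi)>1=m(0)$. So $c_*>1$, and all nonnegative maximizers lie in $(0,\pi]$.

Suppose there are two of them, or one at which $m''=0$. Then the nonnegative function $f(k)=k^2(c_*^2-m(k))$ has at least six zeros in $[0,\pi]$, counted with multiplicity. By Rolle's theorem $f''$ has at least four. But $f''(k)=2c_*^2-10\cos k+8\cos2k$ is a quadratic polynomial in $\cos k$ that is positive at $0$ and at $\pi$, so it has at most two.
\end{proof}

Since $m(k)\to0$ as $|k|\to\infty$, the lemma implies
\begin{equation}\label{gap}
c_*^2-m(k)\ge\kappa\min\big\{1,(|k|-k_0)^2\big\},\qquad k\in\R .
\end{equation}
We put $e_j=\alpha_j(k_0)$ and, for $n=0,2$,
\begin{equation}\label{coef}
s_n=\sum_ja_je_j^2\alpha_j(nk_0),\qquad \rho_n=\frac{s_n}{c_*^2-m(nk_0)},\qquad
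\sigma=4s_0\rho_0+2s_2\rho_2+3\sum_jb_je_j^4 .
\end{equation}
The set $\cP=\{\sigma>0\}$ is open. It contains $\R^2\times\R_+^2$, because $s_n\rho_n\ge0$ and $e_1\neq0$. Written out, $\sigma>0$ is the sign condition of~\cite[\S4.3]{HRS}. Until the end of~\S\ref{sec:proof} we assume $\sigma>0$ and set
\begin{equation}\label{param}
\nu_1=1,\qquad \nu_2=\frac{\sigma k_0^2}{\beta},\qquad \gamma=\frac{2c_*}{\beta},\qquad \tau=\frac{8c_*\rho_0}{\sigma\sqrt\gamma}.
\end{equation}
The left-hand side of~\eqref{plane} equals $k_0^2s_0/4$, so~\eqref{plane} is equivalent to $\tau=0$.

\subsection{The limiting equation}

The function $A_*(X)=k_0\Ahom(X)=\sqrt{4c_*/\sigma}\,\sech(\sqrt\gamma X)$ satisfies $2c_*A_*-\beta\partial_X^2A_*=\sigma A_*^3$. It is thus a fixed point of the cubic map
\[
T_*(A)=\sigma(2c_*-\beta\partial_X^2)^{-1}\big(|A|^2A\big)
\]
on the real Hilbert space $\cX=\{A\in H^1(\R,\C):A(-X)=\overline{A(X)}\}$. We recall the standard proof of its nondegeneracy.

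\begin{lemma}\label{lem:nondeg}
The operator $J=\mathrm{id}-T_*'(A_*)$ has a bounded inverse on $\cX$.
\end{lemma}

\begin{proof}
An element of $\cX$ has the form $f+ig$ with $f$ real and even, $g$ real and odd, and
\[
T_*'(A_*)(f+ig)=\sigma(2c_*-\beta\partial_X^2)^{-1}\big(A_*^2(3f+ig)\big).
\]
This operator is compact, because multiplication by $A_*^2$ is compact from $H^1$ to $L^2$. So it suffices to show that $J$ is injective. If $J(f+ig)=0$, then
\[
2c_*f-\beta\partial_X^2f=3\sigma A_*^2f,\qquad 2c_*g-\beta\partial_X^2g=\sigma A_*^2g .
\]
These equations are also solved by $\partial_XA_*$ and $A_*$, respectively. In both cases the Wronskian is constant and integrable, hence zero. Thus $f\in\R\,\partial_XA_*$ and $g\in\R A_*$, and parity forces $f=g=0$.
\end{proof}

\section{The fixed point argument}\label{sec:fix}

Let $c=c_*+\eps^2$ with $\eps>0$ small, and let $E(\xi)=e^{ik_0\xi}$. We regard every function both as a function of $\xi$ and as a function of $X=\eps\xi$. The $L^2$-norm $\|\cdot\|$ and the norm $\|\cdot\|_{H^1}$ always refer to $X$, so that $\|f\|^2=\eps\int|f|^2\,d\xi$. The symbol $\cO_2(\delta)$ stands for a function $f$ with $\|f\|\le C\delta$.

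If $h$ is bounded on $\R$ and Lipschitz near $nk_0$, with bounds independent of $\eps$, then
\begin{equation}\label{freeze}
h(D)(fE^n)=h(nk_0)fE^n+\cO_2\big(\eps\|f\|_{H^1}\big).
\end{equation}
This follows from Plancherel's theorem, since $h(D)(fE^n)=E^nh(nk_0+\eps D_X)f$ with $D_X=-i\partial_X$, and $|h(nk_0+\eps K)-h(nk_0)|\le C\eps|K|$ for all $K\in\R$.

\subsection{The ansatz}

Let $\chi$ be the indicator function of $[\frac34k_0,\frac54k_0]$, and put $\Pi=\chi(D)$ and $\Pi_0=1-\chi(D)-\chi(-D)$. Every real $f\in L^2$ splits as $f=\Pi f+\overline{\Pi f}+\Pi_0f$. Let $\cY$ be the space of real even functions in $L^2$. For $(A,w)\in\cX\times\cY$ we define
\begin{equation}\label{ansatz}
u=\eps\big(\Pi(AE)+c.c.\big)+\eps^2(U+w),\qquad U=2\rho_0|A|^2+\rho_2\big(A^2E^2+c.c.\big),
\end{equation}
and
\[
T(A,w)=\eps^{-1}\overline E\,L^{-1}\Pi\cN(u),\qquad S(A,w)=\eps^{-2}L^{-1}\Pi_0\cN(u)-U .
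\]
The symmetry $f(-\xi)=\overline{f(\xi)}$ is preserved by products, by conjugation and by multipliers with real symbols, and $E$ has this symmetry. So $u$ and $\cN(u)$ lie in $\cY$, and $(T,S)$ maps $\cX\times\cY$ to itself.

If $(A,w)$ is a fixed point of $(T,S)$, then $\eps AE=L^{-1}\Pi\cN(u)$, and in particular $\Pi(AE)=AE$. Adding the three parts of $u$ gives $u=L^{-1}\cN(u)$, which is~\eqref{eq:u}.

\subsection{Comparison with the limiting equation}

\begin{lemma}\label{lem:key}
There is $C_1>0$ such that, for small $\eps$ and all $(A,w)\in\cX\times\cY$ with $\|A-A_*\|_{H^1}\le1$ and $\|w\|\le\sqrt\eps$,
\[
\|S(A,w)\|\le C_1\eps,\qquad \|T(A,w)-T_*(A)\|_{H^1}\le C_1(\eps+\|w\|).
\]
\end{lemma}

\begin{proof}
Write $\delta=\eps+\|w\|$ and $\cI_ju=\eps p_j+\eps^2q_j$, where $p_j=\cI_j\Pi(AE)+c.c.$ and $q_j=\cI_j(U+w)$. The functions $p_j,q_j$ are bounded in $\|\cdot\|$ and in $L^\infty$, uniformly in $\eps$. Indeed, $H^1$ embeds in $L^\infty$, we have $\|\overline E\,\Pi(AE)\|_{H^1}\le\|A\|_{H^1}$, and $|\cI_jw|^2\le2\int w^2\,d\xi\le2$. Taylor's formula therefore gives
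\begin{equation}\label{taylor}
N_j(\cI_ju)=\eps^2a_jp_j^2+\eps^3\big(2a_jp_jq_j+b_jp_j^3\big)+\cO_2(\eps^4).
\end{equation}
As $H^1$ is an algebra, \eqref{freeze} gives
\begin{equation}\label{pq}
\begin{split}
p_j&=e_j(AE+c.c.)+\cO_2(\eps),\\
q_j&=2\rho_0\alpha_j(0)|A|^2+\rho_2\alpha_j(2k_0)\big(A^2E^2+c.c.\big)+\cO_2(\delta).
\end{split}
\end{equation}
The leading terms in~\eqref{pq} are also bounded in $L^\infty$, so these expansions may be inserted into products.

\emph{The estimate for $S$.} By~\eqref{taylor} and~\eqref{pq},
\[
\eps^{-2}N_j(\cI_ju)=a_je_j^2\big(2|A|^2+A^2E^2+\overline A{}^2\overline E{}^2\big)+\cO_2(\eps).
\]
By~\eqref{gap}, the symbol of $L^{-1}\Pi_0\cI_j$ is bounded, and Lipschitz near $0$ and $\pm2k_0$, uniformly in $\eps$. Its value at $\pm nk_0$, $n=0,2$, is $\alpha_j(nk_0)/(c_*^2-m(nk_0))+\cO(\eps^2)$. Applying~\eqref{freeze} and summing over $j$, we obtain $\eps^{-2}L^{-1}\Pi_0\cN(u)=U+\cO_2(\eps)$ by the definition of $\rho_n$. This is the first claim.

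\emph{The estimate for $T$.} The Fourier transform of $p_j^2$ vanishes for $\frac12k_0<|k|<\frac32k_0$, so $\Pi(p_j^2)=0$. By~\eqref{pq}, the bracket in~\eqref{taylor} equals, up to $\cO_2(\delta)$, a linear combination of $|A|^2AE$, $A^3E^3$ and their conjugates. The coefficient of $|A|^2AE$ is
\[
2a_je_j\big(2\rho_0\alpha_j(0)+\rho_2\alpha_j(2k_0)\big)+3b_je_j^3 .
\]
The symbol of $\Pi\cI_j$ equals $e_j$ at $k_0$ and vanishes near $-k_0$ and $\pm3k_0$. So~\eqref{freeze} and the definition of $\sigma$ give
\begin{equation}\label{G}
G:=\eps^{-3}\overline E\,\Pi\cN(u)=\sigma|A|^2A+\cO_2(\delta).
\end{equation}
Now $T(A,w)=\mu_\eps(D_X)G$ and $T_*(A)=\mu_0(D_X)(\sigma|A|^2A)$, where
\[
\mu_\eps(K)=\frac{\chi(k_0+\eps K)}{\eps^{-2}\big(c^2-m(k_0+\eps K)\big)},\qquad \mu_0(K)=\frac1{2c_*+\beta K^2}.
\]
We claim that
\begin{equation}\label{mu}
|\mu_\eps(K)-\mu_0(K)|\le\frac{C\eps}{1+|K|},\qquad K\in\R .
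\end{equation}
For $|\eps K|\le k_0/4$ both denominators are at least $\kappa(1+K^2)$ by~\eqref{gap}, and by Taylor's formula they differ by $\cO(\eps^2+\eps|K|^3)$. For $|\eps K|>k_0/4$ we have $\mu_\eps=0$ and $(1+|K|)\mu_0(K)\le C\eps$. This proves~\eqref{mu}.

As operators from $L^2$ to $H^1$, therefore, $\mu_0(D_X)$ is bounded and $\mu_\eps(D_X)-\mu_0(D_X)$ has norm $\cO(\eps)$. Together with~\eqref{G} this gives the second claim.
\end{proof}

\subsection{Existence of a fixed point}

We use the Schauder--Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point~\cite[Theorem~V.10.5]{DS}. A closed bounded convex subset of a separable Hilbert space is compact and metrizable in the weak topology. Hence every weakly sequentially continuous map of such a nonempty set into itself has a fixed point.

\begin{proposition}\label{prop:fix}
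For small $\eps>0$, equation~\eqref{eq:u} has a solution
\begin{equation}\label{sol}
u=\eps(AE+c.c.)+\eps^2(U+w)\in\cY\qquad\text{with}\qquad \|A-A_*\|_{H^1}+\|w\|\le C\eps .
\end{equation}
\end{proposition}

\begin{proof}
The map $(T,S)$ has the same fixed points as
\[
\Phi(A,w)=\Big(A-J^{-1}\big(A-T(A,w)\big),\ S(A,w)\Big).
\]
Since $T_*$ is cubic and fixes $A_*$, we have $A-T_*(A)=J(A-A_*)+\cO(\|A-A_*\|_{H^1}^2)$ in $\cX$. On the set considered in Lemma~\ref{lem:key}, the first component of $\Phi$ thus satisfies
\[
\|\Phi_1(A,w)-A_*\|_{H^1}\le C_2\big(\|A-A_*\|_{H^1}^2+\eps+\|w\|\big)
\]
with $C_2$ independent of $\eps$. Put $C_3=C_2(2+C_1)$. For small $\eps$ it follows that $\Phi$ maps
\[
\cK=\big\{(A,w)\in\cX\times\cY:\ \|A-A_*\|_{H^1}\le C_3\eps,\ \|w\|\le C_1\eps\big\}
\]
into itself.

It remains to check weak continuity, for fixed $\eps$. Recall that a bounded sequence in $L^2$ that converges pointwise also converges weakly, to the same limit. Let $(A_n,w_n)\rightharpoonup(A,w)$ in $\cK$. Weak convergence in $H^1$ implies $A_n\to A$ pointwise, so $U_n\rightharpoonup U$ and $u_n\rightharpoonup u$ in $L^2$. Hence $\cI_ju_n\to\cI_ju$ pointwise, and $N_j(\cI_ju_n)\rightharpoonup N_j(\cI_ju)$ in $L^2$. All other operations in $\Phi$ are bounded and linear, so $\Phi(A_n,w_n)\rightharpoonup\Phi(A,w)$. Thus $\Phi$ has a fixed point in $\cK$.
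\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pulse}}\label{sec:proof}

Let $u$ be the solution~\eqref{sol}, and let $v$ and $F_j$ be given by Lemma~\ref{lem:v}. Then $v$ is the smooth profile of a front, and only~\eqref{est} is left to prove. In this section $\cO$-terms are uniform in $\xi\in\R$.

\subsection{The NLS-type estimate}

We compare $v$ with
\[
v_0=\eps\Big(\frac{A_*E}{ik_0}+c.c.\Big)+\eps\tau\tanh(\sqrt\gamma X).
\]
By~\eqref{loc} it suffices to estimate $L(v-v_0)$ and $(v-v_0)'$.

From~\eqref{pq} and~\eqref{sol} we have $\cI_ju=\eps e_jA_*(E+\overline E)+\cO_2(\eps^2)$, and $\cI_ju=\cO(\eps)$. The Cauchy--Schwarz inequality and $d\xi=\eps^{-1}dX$ give
\[
\int_\R\big|N_j(\cI_ju)-\eps^2a_je_j^2A_*^2\big(2+E^2+\overline E{}^2\big)\big|\,d\xi\le C\eps^2 .
\]
Integration by parts shows that $\int_0^\xi A_*^2E^{\pm2}\,ds=\cO(1)$. Hence $F_j(\xi)=2\eps a_je_j^2\int_0^{\eps\xi}A_*^2\,dX+\cO(\eps^2)$. Since $F_j'=\cO(\eps^2)$, we conclude from~\eqref{loc}, \eqref{coef} and~\eqref{param} that
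\[
Lv=\sum_j\cI_jF_j=2\eps s_0\int_0^{\eps\xi}A_*^2\,dX+\cO(\eps^2)=\eps(c_*^2-1)\tau\tanh(\sqrt\gamma X)+\cO(\eps^2).
\]
The same expansion holds for $Lv_0$. Indeed, $A_*$ and $\tanh(\sqrt\gamma X)$ vary by $\cO(\eps)$ on $[\xi-2,\xi+2]$, while $LE=(c^2-c_*^2)E=\cO(\eps^2)$ and $L1=c_*^2-1+\cO(\eps^2)$. Thus $L(v-v_0)=\cO(\eps^2)$.

Next, \eqref{sol} and the embedding $H^1\subset L^\infty$ give $(v-v_0)'=\eps^2w+\cO(\eps^2)$, where $\int w^2\,d\xi\le1$. Applying~\eqref{loc} to $f=v-v_0$ now yields
\begin{equation}\label{vv0}
v=v_0+\cO(\eps^2).
\end{equation}
Finally we replace $v$ by its translate $v(\cdot+\pi/(2k_0))$. This turns $E/i$ into $e^{ik_0\xi}$ and changes $A_*$ and $\tanh(\sqrt\gamma X)$ by $\cO(\eps)$. Since $A_*/k_0=\Ahom$, we arrive at~\eqref{est}, and Theorem~\ref{thm:main} is proved. \hfill$\Box$

\subsection{Even potentials}

If both potentials are even, then $N_j$ is odd and $a_1=a_2=0$, so $U=0$ and $\tau=0$. We run the same proof with $E=ie^{ik_0\xi}$ and with $\cY$ the space of real \emph{odd} functions in $L^2$. Again $u$ and $\cN(u)$ lie in $\cY$. Since $\cN(u)$ has a purely imaginary Fourier transform, $T(A,w)$ has a real one and belongs to $\cX$. All estimates are unchanged.

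Now $E/i=e^{ik_0\xi}$, so~\eqref{vv0} is already~\eqref{est}. As $u$ is odd, $v$ is even, and $v_+=v_-=\cO(\eps^2)$. Subtracting this constant from $v$ proves Theorem~\ref{thm:pulse}. \hfill$\Box$

\section{Necessity of the step}\label{sec:nec}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Suppose that such a sequence exists. Put $u=v'$ and $r_j=\cI_ju$, and let $\|\cdot\|_2$ be the $L^2$-norm with respect to $\xi$. By~\eqref{noest} we have $r_j=\cO(\eps)$ uniformly and $v_+-v_-=o(\eps)$. Moreover, $[-1/\eps,1/\eps]$ contains at least $\kappa/\eps$ intervals $[n\pi/k_0,(n+1)\pi/k_0]$, across each of which $v$ changes by at least $\kappa\eps$. So $\|u\|_2^2\ge\kappa\eps$, with a smaller $\kappa$. We obtain a contradiction by showing
\begin{equation}\label{goal}
\|u\|_2^2\le C|v_+-v_-| .
\end{equation}
The function $c^2u-\sum_j\cI_j\cW_j'(r_j)$ is constant and $r_j\to0$ at $\pm\infty$. So $u$ has a limit at $\pm\infty$, which is zero because $v$ is bounded. Thus $u$ is bounded and solves~\eqref{eq:u}.

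First let $a_1,a_2>0$, with $c_*>1$ and $k_0>0$ arbitrary. For small $\eps$ we have $N_j(r_j)\ge\frac12a_jr_j^2$, so the functions $F_j=\int_0^\xi N_j(r_j)\,ds$ are nondecreasing. They are bounded, because $Lv-\sum_j\cI_jF_j$ is constant. Hence $r_j\in L^2$, and~\eqref{eq:u} gives $\|u\|_2^2\le C\sum_j\|r_j\|_2^2$. Now~\eqref{goal} follows from~\eqref{jump}.

Next let $c_*,k_0$ be as in Lemma~\ref{lem:disp} and let $s_0\ne0$. We first show that $u\in L^2$, for fixed $\eps$. The function $(c^2-m)^{-1}-c^{-2}$ lies in $H^1$, so it is the Fourier transform of an integrable function. Hence $L$ is invertible on $L^\infty$ and on $L^\infty\cap L^2$. Since $r_j\to0$ at $\pm\infty$, we can write $N_j(r_j)=V_jr_j+f_j$, with $\|V_j\|_\infty$ as small as we wish and $f_j$ bounded with compact support. Then $L-\sum_j\cI_jV_j\cI_j$ is invertible on both spaces and maps $u$ to $\sum_j\cI_jf_j$. So $u\in L^2$.

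By~\eqref{eq:u} we have $\int uLu\,d\xi\le C\eps\|u\|_2^2$, and by~\eqref{gap} we have $|\alpha_j(k)^2-e_j^2|\le C(c^2-m(k))^{1/2}$ for all $k$. Plancherel's theorem and the Cauchy--Schwarz inequality give $\|r_j\|_2^2=(e_j^2+\cO(\sqrt\eps))\|u\|_2^2$. Since $N_j(r_j)=(a_j+\cO(\eps))r_j^2$, identity~\eqref{jump} becomes
\[
(c^2-1)(v_+-v_-)=\big(s_0+\cO(\sqrt\eps)\big)\|u\|_2^2,
\]
which proves~\eqref{goal}.
\end{proof}

\end{document}
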